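\documentclass[leqno]{amsart}

\usepackage{amssymb, amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]

\theoremstyle{plain}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{thm}[defn]{Theorem}

\theoremstyle{remark}
\newtheorem{rmk}[defn]{Remark}
\newtheorem{convention}[defn]{Convention}
\newtheorem{no}[defn]{}

\numberwithin{equation}{defn}

\newcommand{\xr}[1]{\xrightarrow{#1}}
\newcommand{\ol}{\overline}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Div}{\operatorname{Div}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\sC}{{\mathcal C}}
\newcommand{\sL}{{\mathcal L}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\A}{{\mathbb A}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\e}{\epsilon}

\begin{document}

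\title[Suslin homology with modulus via valuations]
{Suslin homology of curves with modulus via valuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of R\"ulling and Yamazaki on the
Suslin homology of a relative curve with modulus.
The modulus condition is tested on valuations, and the one estimate we need
comes from splitting a polynomial in one variable into linear factors.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $U$ be a smooth affine curve over a normal affine base, and suppose that it
has a good compactification. Suslin and Voevodsky showed that the relative
Suslin homology of $U$ is a relative Picard group placed in degree zero
(\cite[Thm.~3.1]{SV}; see also \cite{Li}). Their argument rests on homotopy
invariance, which is lost once the boundary carries multiplicities.
Extending a definition of S.~Saito, R\"ulling and Yamazaki introduced groups
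$H_i^S(\sC/S,D)$ which take these multiplicities into account
(see Def.~\ref{defn:complex}), and they obtained the following result.

\begin{thm}[{\cite[Thm.~1.1]{RY}}]\label{thm:intro}
Let $\sC\to S$ be a proper morphism of $k$-schemes with one-dimensional generic
fiber, where $\sC$ is integral and normal and $S$ is smooth and connected.
Let $D$ be an effective Cartier divisor on $\sC$ whose complement is smooth
over $k$ and affine over $S$. If $D$ has an affine open neighborhood, then
\[H_0^S(\sC/S,D)\cong\Pic(\sC,D)\quad\text{and}\quad
H_i^S(\sC/S,D)=0\ \text{ for } i\ge 1.\]
\end{thm}

The purpose of this note is to give a simpler proof. We prove the general
form \cite[Thm.~4.4]{RY}, which describes the whole Suslin complex and needs
no affine neighborhood; this is Theorem \ref{thm:main} below.

The cycles in question are divisors, so over $K=k(\sC)$ they are cut out by
polynomials. Most of the work in \cite[\S\S5--6]{RY} consists in translating
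the modulus condition into divisibility and content conditions on the
coefficients of these polynomials, in showing that these conditions pass to
factors, and in following leading terms and vertical components through the
face maps. The weight one computation of Binda and Saito \cite[Thm.~4.3]{BS}
also goes through such a description by coefficients. In degree zero the theorem
has since been extended to $\mathbb{Q}$-divisors by Koizumi and Miyazaki
\cite[\S4]{KoM}. We know of no proof in all degrees other than that of \cite{RY}.

We do not describe the coefficients at all. A divisor dominating $\sC$ satisfies
the modulus condition exactly when its equation has no zero $(a_1,\ldots,a_n)$,
in any valued extension of $K$ centered on $D$, at which
\[\delta(a)=v(D)+\sum_i\min\{0,v(a_i)\}\]
is positive (Lemma \ref{lem:criterion}). This property visibly passes to
factors and to faces. It identifies the Suslin complex, in positive degrees,
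with a complex of rational functions $f$ that equal $1$ on the coordinate
hyperplanes, and the face maps become plain substitutions
(Proposition \ref{prop:div}). Factoring in a single variable gives the Schwarz
lemma $v(f(a)-1)\ge\delta(a)$ (Lemma \ref{lem:schwarz}). This inequality
says that the straight line $1+t(f-1)$ from $1$ to $f$ is an admissible
homotopy, and the theorem follows.

Several ingredients are borrowed. Up to a change of coordinates, the straight
line is the homotopy of \cite[\S6]{RY}; cf.\ also \cite[\S4]{BS}. Roots of
polynomials in one variable are used in \cite[Lem.~5.6]{RY} to start an
induction on the number of variables. The first step in the proof of
Proposition \ref{prop:exact} is the usual normalization argument, cf.\
\cite[Lem.~1.6]{Le}. Valuation rings are a familiar tool for handling modulus
conditions, see e.g.\ \cite[\S5]{KeM}. Our contribution is the observation that
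Lemmas \ref{lem:schwarz} and \ref{lem:criterion} make the analysis of
coefficients unnecessary. From \cite{RY} we use only the definitions. Beyond
basic algebraic geometry, the only result quoted is the valuative description
of integral closure recalled in \ref{no:krull}.

\begin{convention}
Throughout, $k$ is an arbitrary field, $k$-schemes are separated and of finite
type, and products are taken over $k$. The support of a divisor $D$ is written
$|D|$. Valuations are additive and may have any rank, and $v(0)=\infty$.
Numbers in references to \cite{RY} are those of the arXiv version.
\end{convention}

\section{The Suslin complex with modulus}

\begin{no}\label{no:setup}
We fix a smooth connected $k$-scheme $S$, an integral normal $k$-scheme $\sC$
with function field $K$, a proper dominant $k$-morphism $\sC\to S$ with
$\operatorname{trdeg}(K/k(S))=1$, and an effective Cartier divisor $D$ on $\sC$.
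We assume that $U:=\sC\setminus|D|$ is smooth over $k$ and affine over $S$.
A proper curve is not affine, so $D$ meets the generic fiber of $\sC\to S$.
In particular $|D|\neq\emptyset$.
\end{no}

\begin{no}\label{no:admissible}
Let $x_1,\ldots,x_n$ be the coordinates of $\A^n\subset(\P^1)^n$ and put
$F_n=\sum_i\{x_i=\infty\}$. Let $Z$ be a prime divisor on the smooth integral
scheme $U\times\A^n$ and let $\ol Z$ be its closure in $\sC\times(\P^1)^n$.
We call $Z$ \emph{admissible} if it satisfies the modulus condition, i.e.\ if
the pullback of $F_n-D$ to the normalization of $\ol Z$ is effective.
Equivalently,
\begin{equation}\label{eq:modulus}
e/s\in k(Z)\text{ is integral over }\sO_{\ol Z,z}\quad\text{for all }z\in\ol Z,
\end{equation}
where $e$ and $s$ are local equations at $z$ of $F_n$ and $D$, respectively.

An admissible $Z$ is automatically finite and surjective over $S\times\A^n$.
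Indeed, $\ol Z$ does not meet $|D|\times\A^n$, so $Z$ is closed in
$\sC\times\A^n$. Thus $Z\to S\times\A^n$ is both proper and affine, hence
finite. It is surjective since $S\times\A^n$ is irreducible of the same
dimension as $Z$.
\end{no}

\begin{defn}[{\cite[Def.~3.1, Rem.~3.2]{RY}}]\label{defn:complex}
Let $\tilde C_n$ be the free abelian group on the admissible prime divisors of
$U\times\A^n$. These groups form a cubical abelian group. Its face maps
$\partial_i^\e$, for $1\le i\le n$ and $\e\in\{0,1\}$, restrict a divisor to
$x_i=\e$, and its degeneracies are the pullbacks along the projections
forgetting one coordinate. The complex $C_\bullet(\sC/S,D)$ is the quotient of
$\tilde C_\bullet$ by the images of the degeneracies, with differential
\[d=\sum_{i=1}^n(-1)^{i-1}(\partial_i^1-\partial_i^0).\]
Its homology groups are the $H_i^S(\sC/S,D)$.
\end{defn}

The coordinates $y_i$ of \cite{RY} are related to ours by $x_i=1/(1-y_i)$.
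Cycles there are required to be finite and surjective over $S\times\A^n$;
by \ref{no:admissible} this gives the same groups.

\begin{no}\label{no:split}
As usual, we realize this quotient as a subcomplex. Let $p_i$ be $\partial_i^0$
followed by the $i$-th degeneracy. The $p_i$ are commuting idempotents of
$\tilde C_n$. Hence $\prod_i(1-p_i)$ is a projector whose kernel is the group
of degenerate cycles and whose image is
\[C_n:=\bigcap_{i=1}^n\Ker(\partial_i^0)\subset\tilde C_n.\]
So $C_\bullet(\sC/S,D)$ is identified with $C_\bullet$, on which
$d=\sum_i(-1)^{i-1}\partial_i^1$.

The group $C_0=\tilde C_0$ consists of the divisors on $U$ whose support is
closed in $\sC$. As $U$ is smooth, this is the group $\Div(\sC,D)$ of Cartier
divisors on $\sC$ supported in $U$.
\end{no}

\section{The main theorem}

\begin{no}\label{no:pic}
Put $\sO^\times_{\sC|D}=\Ker(\sO_\sC^\times\to\sO_D^\times)$ and
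\[G(\sC,D)=\bigcap_{c\in|D|}(1+s_c\,\sO_{\sC,c})\subset K^\times,\]
where $s_c$ is a local equation of $D$ at $c$. The relative Picard group
$\Pic(\sC,D)$ classifies pairs $(\sL,\alpha)$ of a line bundle $\sL$ on $\sC$
and a generator $\alpha$ of $\sL_{|D}$. The pairs for which $\alpha$ extends to
a generator of $\sL$ near $|D|$ form a subgroup $\widetilde{\Pic}(\sC,D)$.
The map $E\mapsto(\sO(E),1)$ gives the well-known exact sequence
(cf.\ \cite[\S2]{SV})
\begin{equation}\label{eq:pic}
0\to H^0(\sC,\sO^\times_{\sC|D})\to G(\sC,D)\xr{\dv}\Div(\sC,D)
\to\widetilde{\Pic}(\sC,D)\to0.
\end{equation}
Indeed, an extension of $\alpha$ is a rational section of $\sL$ whose divisor
maps to $(\sL,\alpha)$. An isomorphism $(\sO(E),1)\cong(\sO,1)$ is the same as a
function $g\in G(\sC,D)$ with $\dv(g)=E$. Finally, $\dv(g)=0$ means that $g$ is a
global unit.
\end{no}

\begin{thm}[{\cite[Thm.~4.4]{RY}}]\label{thm:main}
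In the situation of \ref{no:setup} there is a quasi-isomorphism
\[C_\bullet(\sC/S,D)\longrightarrow[\,G(\sC,D)\xr{\dv}\Div(\sC,D)\,],\]
the target being placed in degrees $1$ and $0$. Hence, by \eqref{eq:pic},
\[H_0^S(\sC/S,D)\cong\widetilde{\Pic}(\sC,D),\qquad
H_1^S(\sC/S,D)\cong H^0(\sC,\sO^\times_{\sC|D}),\]
and $H_i^S(\sC/S,D)=0$ for $i\ge2$.
\end{thm}

In \cite{RY} the generic points of $D$ are also assumed to lie in a common
affine open subset. This plays no role here.

\begin{rmk}
Theorem \ref{thm:intro} is a consequence. First, $H^0(\sC,\sO^\times_{\sC|D})$
is always trivial in the situation of \ref{no:setup}: the global functions on
the generic fiber of $\sC\to S$ form a field, and $D$ meets this fiber, so a
global function which is $1$ on $D$ equals $1$. Second, if $D$ has an affine open
neighborhood $V$, then any $\alpha$ lifts to a section of $\sL$ over $V$. Such a
lift generates $\sL$ near $|D|$, so $\widetilde{\Pic}(\sC,D)=\Pic(\sC,D)$.
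\end{rmk}

In the next section we construct a resolution of $G(\sC,D)$ by groups of
rational functions. In the last section we compare it with $C_\bullet$.

\section{An auxiliary complex}

\begin{no}\label{no:krull}
We use the following classical theorem \cite[VI, \S1.3, Thm.~3]{Bou}:
\emph{if $R$ is a local subring of a field $L$, then the integral closure of
$R$ in $L$ is the intersection of the valuation rings of $L$ which dominate $R$.}
\end{no}

\begin{defn}\label{defn:tube}
A \emph{test field} is an algebraically closed field $L\supset K$ together with
a valuation $v$ whose ring $\sO_L$ dominates $\sO_{\sC,c}$ for some $c\in|D|$.
The point $c$ is unique since $\sC$ is separated, and we put $v(D):=v(s_c)>0$.
For $n\ge 0$ and $a=(a_1,\ldots,a_n)\in L^n$ set
\[\delta(a):=v(D)+\sum_{i=1}^n\min\{0,v(a_i)\},\qquad
T_n(L):=\{a\in L^n\mid\delta(a)>0\}.\]
A polynomial in $K[x_1,\ldots,x_n]$ is \emph{zero-free} if it has no zero in
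$T_n(L)$, for any test field $L$. We write
$A_n\subset K(x_1,\ldots,x_n)^\times$ for the group of quotients of zero-free
polynomials.
\end{defn}

\begin{no}\label{no:operations}
Test fields exist because $|D|\ne\emptyset$, and $0\in T_n(L)$. So a zero-free
polynomial $P$ has $P(0)\neq0$. A product of polynomials is zero-free if and
only if each factor is.

The value $\delta(a)$ does not decrease if we delete a coordinate of $a$, insert
a coordinate $0$ or $1$, or replace two coordinates by their product.
The corresponding substitutions therefore preserve zero-free polynomials.
In particular, for $1\le i,j\le n$ and $\e\in\{0,1\}$ we get homomorphisms
\begin{align*}
\partial_i^\e&:A_n\to A_{n-1}, &
\partial_i^\e f&=f(x_1,\ldots,x_{i-1},\e,x_i,\ldots,x_{n-1}),\\
\gamma_j&:A_n\to A_{n+1}, &
\gamma_jf&=f(x_1,\ldots,x_{j-1},x_jx_{j+1},x_{j+2},\ldots,x_{n+1}).
\end{align*}
We set
\[G_0:=G(\sC,D),\qquad
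G_n:=\{f\in A_n\mid\partial_i^0f=1\text{ for all }i\}\quad(n\ge1).\]
\end{no}

The second part of the next lemma is a non-archimedean Schwarz lemma.

\begin{lem}\label{lem:schwarz}
\leavevmode
\begin{enumerate}
\item An element $g\in K$ lies in $G_0$ if and only if $v(g-1)\ge v(D)$ for all
test fields $(L,v)$.
\item Let $n\ge0$ and $f\in G_n$. Then $v(f(a)-1)\ge\delta(a)$ for all test
fields $(L,v)$ and all $a\in T_n(L)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $c\in|D|$. Since $\sO_{\sC,c}$ is normal, \ref{no:krull} shows that it
contains $(g-1)/s_c$ if and only if $v(g-1)\ge v(s_c)$ for all test fields
centered at $c$.

(2) By (1) we may assume $n\ge1$. Write $a=(a',u)$ with $u\in L$; then
$\delta(a')\ge\delta(a)>0$. Let $P$ be zero-free. Then $P(a',0)\ne0$, so
\[P(a',u)/P(a',0)=\prod_b(1-u/b),\]
where $b$ runs over the roots of $P(a',t)\in L[t]$, with multiplicities.
Each root satisfies $(a',b)\notin T_n(L)$, which means $v(b)\le-\delta(a')$.
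Hence
\[v(u/b)\ge v(u)+\delta(a')\ge\delta(a).\]
As $\delta(a)>0$, the set $\{w\in L\mid v(w-1)\ge\delta(a)\}$ is a subgroup of
$L^\times$. We have just seen that it contains $P(a)/P(a',0)$ for every
zero-free $P$. It therefore contains $f(a)/f(a',0)=f(a)$.
\end{proof}

\begin{no}
Write $\partial_i:=\partial_i^1$. It is clear that
$\gamma_j(G_n)\subset G_{n+1}$ for $n\ge1$ and that
$\partial_i(G_n)\subset G_{n-1}$ for $n\ge2$. The latter also holds for $n=1$,
by Lemma \ref{lem:schwarz} with $a=1$. Thus $G_\bullet$ is a complex with
differential $df=\prod_i(\partial_if)^{(-1)^{i-1}}$.
\end{no}

\begin{prop}\label{prop:exact}
The complex $\cdots\to G_2\to G_1\to G_0\to1$ is exact.
\end{prop}

\begin{proof}
Let $f\in G_n$ be a cycle, $n\ge0$.

\emph{Step 1: up to a boundary, all faces of $f$ are trivial.}
In this step we write the group law additively. Substitution gives
\[\partial_i\gamma_j=
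\begin{cases}
\gamma_{j-1}\partial_i,&\text{if } i<j,\\
\id,&\text{if } i=j,\,j+1,\\
\gamma_j\partial_{i-1},&\text{if } i>j+1.
\end{cases}\]
Suppose that $1\le j<n$ and that $\partial_if=0$ for all $i<j$.
Using $df=0$ we find
\[d\gamma_jf=\sum_{i=j+1}^{n}(-1)^{i}\gamma_j\partial_if
=(-1)^{j-1}\gamma_j\partial_jf.\]
So $f':=f-\gamma_j\partial_jf$ is a cycle homologous to $f$. It satisfies
$\partial_jf'=0$, and
$\partial_if'=-\gamma_{j-1}\partial_{j-1}\partial_if=0$ for $i<j$.
Doing this for $j=1,\ldots,n-1$ makes all faces but the last one trivial, and
then the last one is trivial because $df=0$.

\emph{Step 2: if $\partial_if=1$ for all $i$, then $f$ is a boundary.}
Put
\[h:=1+x_1\bigl(f(x_2,\ldots,x_{n+1})-1\bigr).\]
If $(u,a)\in T_{n+1}(L)$, then $a\in T_n(L)$, and Lemma \ref{lem:schwarz} gives
\[v\bigl(u\,(f(a)-1)\bigr)\ge v(u)+\delta(a)\ge\delta(u,a)>0.\]
Hence $h(u,a)\neq0$. Write $f=P/Q$ with $P$ and $Q$ zero-free. Then
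$Q(x_2,\ldots,x_{n+1})$ and $h\cdot Q(x_2,\ldots,x_{n+1})$ are both zero-free
polynomials, so $h\in A_{n+1}$. We have $\partial_1^1h=f$, and all other faces
$\partial_i^\e h$ equal $1$. Thus $h\in G_{n+1}$ and $dh=f$.
\end{proof}

\section{Proof of the main theorem}

\begin{no}
A prime divisor on $U\times\A^n$ which does not dominate $U$ has the form
$W\times\A^n$; we call it \emph{vertical}. Every other prime divisor is the
closure $Z_P$ of $\{P=0\}\subset\A^n_K$ for an irreducible polynomial
$P\in K[x_1,\ldots,x_n]$, unique up to $K^\times$; we call it \emph{horizontal}.
For $f=\lambda\prod_PP^{m_P}$ with $\lambda\in K^\times$, the divisor $\dv(f)$
on $U\times\A^n$ has horizontal part $\sum_Pm_PZ_P$. In particular
$\dv(f)=0$ implies $f\in K^\times$.
\end{no}

\begin{lem}\label{lem:criterion}
The prime divisor $Z_P$ is admissible if and only if $P$ is zero-free.
\end{lem}

\begin{proof}
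Put $Z=Z_P$. Let $L$ be a test field and let $a\in L^n$ be a zero of $P$.
Since $\P^1(L)=\P^1(\sO_L)$, the point $a$ extends to a morphism
$\varphi:\Spec\sO_L\to\sC\times(\P^1)^n$, which factors through $\ol Z$.
Let $z$ be the image of the closed point and $s$ a local equation of $D$ at $z$.
We have $x_i(z)=\infty$ exactly when $v(a_i)<0$, and the product $e$ of the
$x_i^{-1}$ over these $i$ is a local equation of $F_n$ at $z$. Therefore
\begin{equation}\label{eq:delta}
\delta(a)=v(\varphi^*s)-v(\varphi^*e).
\end{equation}
If $Z$ is admissible, then \eqref{eq:modulus} gives a relation
$e^m+r_1e^{m-1}s+\cdots+r_ms^m=0$ in $\sO_{\ol Z,z}$. Apply $\varphi^*$ and note
that $\varphi^*s\neq0$, as $K\subset L$. We see that $\varphi^*e/\varphi^*s$ is
integral over $\sO_L$, whence $\delta(a)\le0$. So $P$ is zero-free.

Conversely, suppose that \eqref{eq:modulus} fails at $z\in\ol Z$. Then $s$ is
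not a unit at $z$, so $z$ lies over $|D|$. Let $L$ be an algebraic closure of
$k(Z)\supset K$. By \ref{no:krull} there is a valuation $v$ on $L$ whose ring
dominates $\sO_{\ol Z,z}$ and for which $v(e/s)<0$. Then $(L,v)$ is a test
field. The images of the $x_i$ form a zero $a\in L^n$ of $P$, and
$\delta(a)=v(s/e)>0$ by \eqref{eq:delta}. So $P$ is not zero-free.
\end{proof}

\begin{prop}\label{prop:div}
The maps $\dv:G_n\to C_n$ form a morphism of complexes, which is bijective in
all degrees $n\ge1$.
\end{prop}

\begin{proof}
A function $f\in A_n$ is a unit at the generic point of each face of
$U\times\A^n$, because zero-free polynomials restrict to nonzero polynomials on
faces. Hence
\begin{equation}\label{eq:faces}
\dv(f)_{|x_i=\e}=\dv(\partial_i^\e f),\qquad
\dv(f)_{|U\times\{0\}}=\dv(f(0)).
\end{equation}
So it suffices to show that $\dv$ maps $G_n$ bijectively onto $C_n$ for $n\ge1$.

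Let $f\in G_n$ and write $\dv(f)=H+W\times\A^n$, with $H$ horizontal and $W$ a
divisor on $U$. By Lemma \ref{lem:criterion} we have $H\in\tilde C_n$.
Since $f(0)=1$, restriction to $U\times\{0\}$ gives
$W=-H_{|U\times\{0\}}\in\tilde C_0$. Thus $\dv(f)\in\tilde C_n$, and then
$\dv(f)\in C_n$ by \eqref{eq:faces}. If $\dv(f)=0$, then $f\in K^\times$, so
$f=f(0)=1$.

Now let $Z\in C_n$. By Lemma \ref{lem:criterion} there is an $f\in A_n$ such
that $Z-\dv(f)$ is of the form $W\times\A^n$, and we may scale $f$ so that
$f(0)=1$. Restriction to $U\times\{0\}$ gives $W=0$. Next,
$\dv(\partial_i^0f)=\partial_i^0Z=0$. So $\partial_i^0f$ lies in $K^\times$,
and it therefore equals $f(0)=1$. Hence $f\in G_n$ and $Z=\dv(f)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \ref{no:split} and Proposition \ref{prop:div}, the complex
$C_\bullet(\sC/S,D)$ is isomorphic to
\[\cdots\xr{d}G_3\xr{d}G_2\xr{d}G_1\xr{\dv\circ\,d}\Div(\sC,D).\]
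Map this complex to $[\,G_0\xr{\dv}\Div(\sC,D)\,]$ by $d:f\mapsto f(1)$ in degree
$1$ and by the identity in degree $0$. By Proposition \ref{prop:exact} this
morphism is surjective with acyclic kernel. It is therefore a quasi-isomorphism.
\end{proof}

\end{document}
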